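# EXACT MATCHING PRIORS: AN INVARIANCE THEOREM AND A CLASSIFICATION FOR THE BIVARIATE NORMAL MODEL

Claude

*Autonomous unpublished manuscript*

A prior is exact for a parameter if its one-sided credible intervals have exactly their nominal frequentist coverage. We study when such a prior exists. For general parametric models, a prior that is exact at infinitely many sample sizes is shown to be invariant under a family of transformations built from the Kullback–Leibler divergence. In one-parameter models this forces the divergence to be translation invariant, with no sufficiency assumption. In normal models it rules out exact priors for the Behrens–Fisher problem, the extreme eigenvalues and the multiple correlation.

For the bivariate normal model, we determine all regular functions of the covariance matrix that have a smooth exact prior. They form three explicit families, and, up to rotation, two priors suffice for all of them. The ratio of the variances is on the list. The covariance and the product of the variances are not.

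## 1. Introduction and summary.

### 1.1. *Notation and problem statement.*

Let $\mathbf X=(Y_1,\dots,Y_n)$ be a random sample from $P_\theta$, where $\theta$ ranges over an open set $\Theta\subset\mathbb R^d$. A *prior* is a locally finite measure $\pi$ with full support, not depending on $n$, whose posterior $\Pi(\cdot\mid\mathbf X)$ is proper for large $n$. It is *smooth* if it has a positive $C^\infty$ density.

The parameter of interest is a continuous real function $\psi(\theta)$ with $\pi$-null level sets. Write $U_n(t)=\Pi(\psi\le t\mid\mathbf X)$. All one-sided credible intervals have their nominal coverage if and only if

$$U_n(\psi(\theta))\ \text{ is uniform on }(0,1)\text{ under }P_\theta,\text{ for every }\theta. \tag{1}$$

We call $\pi$ *exact for* $\psi$ if (1) holds for infinitely many $n$. The problem is to decide which $\psi$ have an exact prior.

A parameter is *regular* if it is real analytic, has no critical points and has connected level sets. For the bivariate normal distribution with covariance matrix $\Sigma$, standard deviations $\sigma_1,\sigma_2$ and correlation $\rho$, put

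$$\sigma_{12}=\rho\sigma_1\sigma_2,\qquad \beta=\rho\sigma_2/\sigma_1,\qquad \sigma_{2\cdot1}=\sigma_2\sqrt{1-\rho^2}.$$

Two priors will be central. With respect to $d\mu_1d\mu_2d\sigma_1d\sigma_2d\rho$, they are

$$\pi_H=\frac1{\sigma_1^2(1-\rho^2)},\qquad \pi_D=\frac1{1-\rho^2}. \tag{2}$$

The first is the right-Haar prior. The second is proportional to $|\Sigma|^{-1}d\mu\,d\Sigma$, so it is unchanged when the axes are rotated.

### 1.2. *Matching, fiducial distributions and invariance.*

Exact matching classically comes from a group structure; see Pitman [17], Fraser [7], Hora and Buehler [11] and the more recent accounts [4, 19]. Berger and Sun [2] found it for a remarkably long list of bivariate normal parameters, including $\rho$; see also [10]. For $\sigma_2/\sigma_1$, $\sigma_{12}$, $\sigma_1^2\sigma_2^2$ and the eigenvalues of $\Sigma$ they gave no exact prior. It remained unclear whether such priors exist, and how far the list extends.

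Much less is known in the converse direction. Lindley [12] showed that, for a real parameter with a real sufficient statistic, a fiducial distribution is a posterior only in a transformed location model. Fraser [8] argued from asymptotic expansions that linearity is needed more generally. The differential equations of Welch and Peers [20] and Peers [16], and their refinements [3], are necessary conditions, but they are local and of fixed asymptotic order. For the Behrens–Fisher problem, Linnik [13] excluded similar tests satisfying certain invariance and regularity conditions.

We instead apply (1) at exponentially small levels. This compares the prior at points a fixed distance apart, and gives much more rigid conditions.

### 1.3. *Results and recommended priors.*

Section 2 gives the general invariance theorem, and Section 3 gives obstructions for normal models of any dimension. Section 4 contains the classification. Proofs are in Section 5.

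Table 1 settles the existence question for every parameter considered in [2]. When exact coverage is wanted for a regular function of a $2\times2$ covariance matrix, it is enough to try $\pi_D$ and the rotations of $\pi_H$. If these fail, so does every smooth prior.

TABLE 1. *Existence of exact priors in the bivariate normal model*

| Parameter | Exact prior | Source |
|---|---|---|
| $\mathbf d'\mu$, $\mathbf d'\Sigma\mathbf d$, $\mu_i/\sigma_i$, $\rho$, $\beta$, $\sigma_{2\cdot1}$, $\beta/\sigma_{2\cdot1}$, $\sigma_{2\cdot1}/\sigma_1$, $\det\Sigma$ | $\pi_H$, in suitable axes | [2] |
| $\sigma_2/\sigma_1$ | $\pi_D$ | Theorem 3 |
| $\sigma_{12}$ | no smooth prior | Corollary 3 |
| $\sigma_1^2\sigma_2^2$ | no smooth prior | Theorem 3 |
| either eigenvalue of $\Sigma$ | no prior | Corollary 2 |

The negative results do not concern priors tailored to a single sample size. We give no complete list in dimension three or more, or for bivariate parameters involving both $\mu$ and $\Sigma$.

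## 2. Exact priors are invariant.

Suppose that the model has positive densities, with log-likelihood $\ell_n$. Let $K(\xi,\theta)=E_\xi\{\ell_1(\xi)-\ell_1(\theta)\}$. We use two conditions, both of which hold automatically in the models of Section 3.

(A1) $K$ is finite and continuous. Under each $P_\xi$, $n^{-1}\{\ell_n(\xi)-\ell_n(\theta)\}\to K(\xi,\theta)$ in probability, uniformly for $\theta$ in compact sets.

(A2) For each compact $B$ and each $c>0$, there is a compact $C$ with $\sup_{\xi\in B}E_\xi\Pi(\Theta\setminus C\mid\mathbf X)\le e^{-nc}$ for all large $n$.

For $c>0$, define

$$E_c=\{(\xi,\theta):K(\xi,\theta)\le c,\ \text{ and }\psi(\theta)\le\psi(\theta')\text{ whenever }K(\xi,\theta')<c\}.$$

THEOREM 1. *Assume* (A1) *and* (A2). *If $\pi$ is exact for $\psi$ then, for every $c>0$, there is a measure concentrated on $E_c$ whose two marginals both equal $\pi$. The same holds with $-\psi$ in place of $\psi$.*

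Typically $E_c$ is the graph of the map sending $\xi$ to the minimizer of $\psi$ on the Kullback–Leibler ball of radius $c$ about $\xi$. The theorem then says that all these maps preserve $\pi$. Formally letting $c\to0$ gives the equation of Peers [16].

COROLLARY 1. *Let $\Theta$ be an interval, and suppose that $K$ increases strictly when either argument moves away from the other. Assume* (A1) *and* (A2), *let $\pi$ be exact for $\theta$, and put $\eta(\theta)=\int_{\theta_0}^\theta d\pi$. Then $\eta$ maps $\Theta$ onto $\mathbb R$, and $K(\xi,\theta)$ is a function of $\eta(\xi)-\eta(\theta)$.*

This is a form of Lindley's theorem that needs no sufficient statistic. For a regression model $N_p(m(\theta),\mathbf I)$, it says that shifts of $\eta$ preserve distances between points of the mean curve. The shifts therefore extend to rigid motions, and the model is a transformation model.

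## 3. Obstructions in normal models.

### 3.1. *Normal lines.*

A *normal model* is $N_p(\mu,\Sigma)$ with all parameters unknown, or several such populations sampled independently with sizes $k_1n,k_2n,\dots$. It is an exponential family. Let $\theta$ be the canonical parameter, $m$ the mean parameter, $V(m)$ the covariance matrix of the canonical statistic, and $x$ the sample mean of that statistic.

We identify $x$ with the distribution whose mean parameter is $x$. By the normal and Wishart formulas, $x$ has density

$$c_n\,b(x)e^{-nK(x,\theta)},\qquad b=|V|^{-1/2},\quad c_n=(n/2\pi)^{d/2}\{1+\text{const}/n+O(n^{-2})\}. \tag{3}$$

Suppose that $\psi$ is smooth near $\theta$, with $N=\nabla\psi(\theta)\ne0$. The likelihood restricted to the level set through $\theta$ is stationary at $\theta$ exactly when $x$ lies on the *normal line* $x=m+sN$. The Hessian of $K(x,\cdot)$ on the level set is then

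$$j(s)=(V+s\nabla^2\psi)\big|_{N^\perp}.$$

Put $D(s)=|j(s)|/|j(0)|=\prod_a(1+s\delta_a)$. The $\delta_a$ are the *principal curvatures* of the level set.

Along the normal line,

$$I(s)\equiv K(m+sN,\theta)=\tfrac12\sum_i\{s\nu_i-\log(1+s\nu_i)\}.$$

For one population, the $\nu_i$ are the eigenvalues of $m^{-1}N$, with $m$ written as the second-moment matrix of $(1,Y')'$. For several populations, these lists are pooled with multiplicities $k_1,k_2,\dots$. Define

$$R(s)=\frac{I'(s)}{sI''(0)}=\sum_i\frac{\nu_i^2}{1+s\nu_i}\Big/\sum_i\nu_i^2.$$

If only $\nu_1$ and $\nu_2$ can be nonzero, then

$$R(s)=\frac{1+\gamma s}{(1+s\nu_1)(1+s\nu_2)},\qquad \gamma=\frac{\nu_1\nu_2(\nu_1+\nu_2)}{\nu_1^2+\nu_2^2}. \tag{4}$$

In this case $R$ has a zero, at $-1/\gamma$, if and only if $\nu_1\nu_2(\nu_1^2-\nu_2^2)\neq0$.

THEOREM 2. *In a normal model, let $\pi$ be exact for $\psi$, and let $\psi$ be smooth near $\theta$ with $\nabla\psi(\theta)\ne0$.*

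(a) *$j(s)$ is positive definite whenever $m+sN$ lies in the sample space. Thus, whatever the data, $\theta$ can be a stationary point of the constrained likelihood only if it is a nondegenerate local maximum.*

(b) *If $\pi$ is smooth, every zero of $R$ is a zero of $D$.*

The zeros in (b) lie outside the sample space. They are reached by analytic continuation.

### 3.2. *Applications.*

COROLLARY 2. *No prior is exact for any of the following:*

(a) *the difference of the means of two normal populations with unknown variances, for any $k_1,k_2$;*

(b) *the largest or smallest eigenvalue of $\Sigma$, or $\mu'\Sigma^{-1}\mu$, when $p\ge2$;*

(c) *the multiple correlation coefficient, when $p\ge3$.*

COROLLARY 3. *Let $A\ne0$ be symmetric. In any dimension, $\operatorname{tr}(A\Sigma)$ has a smooth exact prior if and only if $A$ has rank one.*

COROLLARY 4. *A regular parameter of $N(\mu,\sigma^2)$ has a smooth exact prior if and only if its level curves are straight lines in the $(\mu,\sigma)$ half-plane.*

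The sufficiency in Corollary 4 goes back to Pitman [17]. See Pedersen [15] for the corresponding question about the fiducial distribution, that is, about the single prior $1/\sigma$. The corollary excludes, for example, the lognormal mean.

## 4. Classification for the bivariate normal model.

THEOREM 3. *Let $\psi(\Sigma)$ be a regular parameter of the bivariate normal model. There is a smooth prior on $(\mu,\Sigma)$ that is exact for $\psi$ if and only if one of the following holds.*

(a) *After a rotation of the axes, $\psi$ is a function of $\sigma_1^{a_1}\sigma_{2\cdot1}^{a_2}$, for some real $a_1,a_2$.*

(b) *After a rotation of the axes, $\psi$ is a function of $(\beta,\sigma_{2\cdot1}/\sigma_1)$ whose level curves are straight lines.*

(c) *Each level set is given by a straight line in the $(\beta,\sigma_{2\cdot1})$ half-plane, after a rotation that may depend on the level.*

*In cases* (a) *and* (b), *$\pi_H$ in the rotated axes satisfies* (1) *for all $n\ge3$. In case* (c), *$\pi_D$ satisfies* (1) *for all $n\ge4$.*

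The correlation falls under (b), because $\rho/\sqrt{1-\rho^2}=\beta/(\sigma_{2\cdot1}/\sigma_1)$.

Case (c) contains every nonconstant ratio $\operatorname{tr}(A\Sigma)/\operatorname{tr}(B\Sigma)$ with $B\ne0$ nonnegative definite. Indeed, $A-tB$ is indefinite for each attained value $t$. The level set therefore says that two linear combinations of the variables are uncorrelated, which means that $\beta$ is constant in suitable axes.

In particular, the confidence intervals of Pitman [18] and Morgan [14] for $\sigma_2/\sigma_1$ are credible intervals under $\pi_D$. Exactness of $\pi_D$ for $\beta$ itself is in [2]. The additional point is that rotation invariance allows the axes to move with the level.

For $\sigma_1^2\sigma_2^2$, the numbers $\nu_1,\nu_2$ are proportional to $1\pm\rho$. In (a) their ratio is constant, while in (b) and (c) we have $\nu_1\nu_2\le0$. So this parameter has no smooth exact prior.

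## 5. Proofs.

### 5.1. *Proofs of Theorem 1 and Corollary 1.*

Consider only those $n$ for which (1) holds. The measure $\pi(d\xi)P_\xi(d\mathbf X)\Pi(d\theta\mid\mathbf X)$ is symmetric in $\xi$ and $\theta$. Restrict it to the event $\{U_n(\psi(\theta))\le e^{-nc}\}$, multiply by $e^{nc}$, and let $\Gamma_n$ be the resulting marginal of $(\xi,\theta)$.

The event has posterior probability $e^{-nc}$, so the first marginal of $\Gamma_n$ is $\pi$. By symmetry and (1), so is the second. For compact $B$, condition (A2) with $2c$, together with the same symmetry, gives a compact $C$ such that

$$\Gamma_n(B\times C^c)+\Gamma_n(C^c\times B)\le2\pi(B)e^{-nc}.$$

Hence a subsequence converges vaguely to a measure $\Gamma$ with both marginals $\pi$.

By (A1), (A2) and full support, $\int e^{\ell_n(\theta)-\ell_n(\xi)}\pi(d\theta)=e^{o_P(n)}$ under $P_\xi$. Thus, for nonempty relatively compact open $G$,

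$$\inf_GK(\xi,\cdot)-o_P(1)\le-n^{-1}\log\Pi(G\mid\mathbf X)\le\sup_GK(\xi,\cdot)+o_P(1). \tag{5}$$

Let $(\xi_0,\theta_0)\notin E_c$, and let $B\times G$ be a small open neighborhood of this point. Then

$$\Gamma_n(B\times G)=\int_BE_\xi\big[e^{nc}\,\Pi\{\theta\in G,\ U_n(\psi(\theta))\le e^{-nc}\mid\mathbf X\}\big]\pi(d\xi),$$

and the quantity in square brackets is at most one.

If $K(\xi_0,\theta_0)>c$, this quantity tends to zero in probability by (5). Otherwise some $\theta'$ has $K(\xi_0,\theta')<c$ and $\psi(\theta')<\psi(\theta_0)$. Applying (5) to a small neighborhood of $\theta'$ shows that, with probability tending to one, $U_n(\psi(\theta))>e^{-nc}$ for all $\theta\in G$. In both cases $\Gamma_n(B\times G)\to0$, so $\Gamma(B\times G)=0$. Finally, (1) for $\psi$ is equivalent to (1) for $-\psi$. This proves the theorem.

In the corollary, $E_c=\{\theta<\xi,\ K(\xi,\theta)=c\}$, which is a strictly increasing graph. For two of its points $(\xi,\theta)$ and $(\xi',\theta')$, equality of the marginals gives $\pi[\xi,\xi']=\pi[\theta,\theta']$. So $\eta(\xi)-\eta(\theta)$ is a constant $h(c)>0$ on $E_c$.

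For $c<c'$, almost every $\xi$ has a partner in both $E_c$ and $E_{c'}$. Hence $h$ is strictly increasing and $\eta$ is unbounded below. It follows that $K(\xi,\theta)=h^{-1}(\eta(\xi)-\eta(\theta))$ for $\theta<\xi$. The argument for $-\psi$ gives the other half. ∎

### 5.2. *Proof of Theorem 2*(a).

Condition (A1) is clear. For a fixed large $n_0$, (3) gives

$$P_\xi\{K(x,\xi)>c\}\le(c_n/c_{n_0})e^{-(n-n_0)c}. \tag{6}$$

The integral $\int e^{-n_0K(x,\theta)}\pi(d\theta)$ is a continuous function of $x$ times an almost everywhere finite log-convex one, so it is locally bounded. Also, $\int e^{-nK}d\pi\ge e^{-o(n)}$ locally uniformly. Therefore

$$\Pi\{K(x,\cdot)>c\mid x\}\le e^{-nc+o(n)}, \tag{7}$$

locally uniformly in $x$. When either argument of $K$ lies in a compact set, the condition $K\le c$ confines the other to a compact set. So (6) and (7) give (A2).

By Theorem 1, for a dense set of $\theta$ and every rational $c>0$, there is a $\xi$ with $(\xi,\theta)\in E_c$. Then $\theta$ locally minimizes $K(\xi,\cdot)$ on $\{\psi\le\psi(\theta)\}$, with value $c$. Thus $\xi$ has mean parameter $m+sN$, where $s>0$, $I(s)=c$ and $j(s)\ge0$.

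As $s$ increases to the end of its range, $I$ increases to infinity. Using $-\psi$ as well, and then continuity, we get $j(s)\ge0$ for every $\theta$ and the whole open interval of allowed $s$. Since $j$ is affine in $s$ and $j(0)>0$, it is positive definite on that interval. ∎

### 5.3. *Two identities, and the proof of Theorem 2*(b).

Let $\pi$ be smooth, with density $w$ relative to $dm$. Choose local coordinates $(\lambda,t)$ with $t=\psi$, and let $g$ be the prior density in them. When only one level set is considered, $t$ may be any smooth defining function for it, with $N=\nabla t$.

Let $j_{ab}$ and $T_{abc}$ be the second and third $\lambda$-derivatives of $K(x,\theta)$, evaluated at $x=m+sN$. With $(j^{ab})=j^{-1}$ and repeated indices summed, define

$$\tau^a=-\tfrac12j^{ab}j^{cd}T_{bcd},\qquad \mathcal B=\tfrac12j^{ab}\partial_a\partial_b+\tau^a\partial_a,$$

$$A=\frac{b(x)\,g}{s\,w(x)|j|^{1/2}},\qquad \mathcal M=\frac1{2w(x)}\frac{\partial^2\{V^{ik}(x)w(x)\}}{\partial x_i\,\partial x_k}.$$

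Here $\partial_a$ and $\partial_s$ refer to the coordinates $(\lambda,s)$, and subscripts on $I$ denote these derivatives. The operator $\nabla_a=\partial_a-(I_a/I_s)\partial_s$ differentiates at fixed $I$.

For small $s$, $(x,t)$ is another coordinate system, and $\partial_t$ will always be taken *at fixed* $x$. Since $\nabla_\theta K=-sN$, we have

$$\partial_tI=-s,\qquad \partial_ax\cdot\partial_b\theta=j_{ab}. \tag{8}$$

In particular, the Jacobian $J=|\partial x/\partial(\lambda,s)|$ satisfies $J(s)=J(0)D(s)$.

LEMMA 1. *If $\pi$ is exact then, for all small $s>0$,*

$$w(m+sN)=w(m)R(s)/D(s), \tag{9}$$

$$\tfrac12\nabla_a\nabla_bj^{ab}-\nabla_a\tau^a-\frac{\mathcal Bg}g+\mathcal M+\Big(\frac1{I_s}\partial_s+\frac1s\partial_t\Big)\log A=0. \tag{10}$$

Identity (9) equates the leading Bayesian and frequentist tail approximations [1, 5], in the spirit of the strong matching of Fraser and Reid [9]. Identity (10) comes from the next order.

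PROOF. Bounds (6) and (7) justify localizing the Laplace integrals below. On a level set, put

$$k_s(\lambda,\lambda')=(n/2\pi)^{(d-1)/2}|j(\lambda,s)|^{1/2}\exp[-n\{K(x(\lambda,s),\theta(\lambda'))-I(\lambda,s)\}].$$

Laplace's method gives

$$\int k_sF(\lambda')\,d\lambda'=F+n^{-1}(\mathcal B+b_0)F+O(n^{-2}),$$

for a function $b_0(\lambda,s)$. By Fubini's theorem, integration over $\lambda$ has the same expansion with the formal adjoint $\mathcal B^*$ in place of $\mathcal B$.

Likewise, $E_\theta F(x)=F+n^{-1}LF+O(n^{-2})$, where $L=\frac12V^{ik}\partial_i\partial_k$. So the marginal density of $x$ is $w\{1+n^{-1}\mathcal M+O(n^{-2})\}$, because $\mathcal M=L^*w/w$.

With $c_n'=c_n(2\pi/n)^{(d-1)/2}$, the posterior density of $t$ is therefore

$$c_n'e^{-nI}sA\{1+n^{-1}(\mathcal Bg/g+b_0-\mathcal M)+O(n^{-2})\}.$$

Integrate by parts in $t$, using (8). Uniformly for $s$ small and bounded away from zero, $s>0$, we get

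$$U_n=\frac{c_n'}ne^{-nI}A\Big\{1+\frac{A_1}n+O(n^{-2})\Big\},\qquad A_1=\frac{\mathcal Bg}g+b_0-\mathcal M-\frac{\partial_t\log A}s. \tag{11}$$

Let $Z=-n^{-1}\log(nU_n/c_n')$, and let $\chi$ be smooth with compact support in $(0,\varepsilon)$. For large $n$ satisfying (1),

$$E_\theta\{\chi(Z)/(nU_n)\}=\int\chi. \tag{12}$$

Take a small compact neighborhood $\Omega$ of $m$. For small enough $\varepsilon$, (6) gives $P_\theta(x\notin\Omega)\le e^{-2n\varepsilon}$, while the integrand in (12) is $O(e^{n\varepsilon})$. So only $\Omega$ matters. On $\Omega$, $Z$ converges uniformly to $I\,1_{\{s>0\}}$, so (11) applies wherever $\chi(Z)\ne0$.

With $W=s\,w(x)J/g$, equation (12) becomes

$$\iint k_sW\Big\{\chi(I)-\frac{\chi'(I)\log A+\chi(I)A_1}n\Big\}d\lambda\,ds=\int\chi+O(n^{-2}).$$

The leading terms give $\int W\chi(I)\,ds=\int\chi$ for all $\chi$. Hence $W=I_s$, which gives (9). The terms of order $n^{-1}$ now give

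$$\int\big[\mathcal B^*\{I_s\chi(I)\}+(b_0-A_1)I_s\chi(I)-I_s\chi'(I)\log A\big]ds=0.$$

In the first term, change the variable from $s$ to $I$ before differentiating in $\lambda$. This yields $\int(\frac12\nabla_a\nabla_bj^{ab}-\nabla_a\tau^a)\chi\,dI$. The last term equals $\int\chi(I)\,\partial_s\log A\,ds$. The function $b_0$ cancels, and (10) follows. ∎

From now on, $w(x)$ along a normal line means the right side of (9). Every term of (10) is then rational in $s$, so (10) holds for all complex $s$. The derivatives $\partial/\partial x_i$ and $\partial_t$, written in the coordinates $(\lambda,t,s)$, have coefficients that are polynomials in $s$ divided by $D$. Also, $\partial_t$ annihilates the factor $b(x)/w(x)$ of $A$.

To prove Theorem 2(b), suppose that $R(s_*)=0$ and $D(s_*)\ne0$. Since $sR(s)$ is proportional to $\sum\nu_i^2/(s^{-1}+\nu_i)$, the zero is real and simple, and $1+s_*\nu_i\ne0$ for all $i$.

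Multiply (10) by $I_s$ and integrate over a small circle about $s_*$. The identity

$$I_s\nabla_aF=\partial_a(I_sF)-\partial_s(I_aF)$$

shows that the first two terms contribute $\frac12\partial_a\partial_b\oint I_sj^{ab}ds-\partial_a\oint I_s\tau^ads=0$.

By (9), $w$ has a simple zero at $s_*$. Hence $I_s\mathcal M$ is holomorphic there, as are $I_s\mathcal Bg/g$ and $s^{-1}I_s\partial_t\log A$. The remaining term, $\partial_s\log A$, has residue $-1$. This is a contradiction. ∎

### 5.4. *Proofs of Corollaries 2–4.*

For Corollary 2(a), take sample means $\bar y_1=k_1s$, $\bar y_2=-k_2s$ and sample variances $\hat\sigma_i^2=k_i^2(1-s^2)$, with $\frac12<s^2<1$. On $\{\mu_1=\mu_2=\mu\}$, minimizing $K$ over the variances leaves, up to a constant,

$$\tfrac12\sum k_i\log\{\hat\sigma_i^2+(\bar y_i-\mu)^2\}.$$

This is stationary at $\mu=0$, with second derivative $(1-2s^2)(k_1^{-1}+k_2^{-1})<0$, contrary to Theorem 2(a).

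For (b) and (c), take sample mean $0$ and sample covariance $\mathbf I$. Fix a level above 1 for the largest eigenvalue, below 1 for the smallest, and above 0 for the other two parameters. The constrained likelihood attains its maximum at a point where $\psi$ is smooth with nonzero gradient. Rotations (of the predictors only, in (c)) move this point along a curve of maximizers. So the maximum is degenerate.

For Corollary 3, rank one is the case of a single variance, for which the right-Haar prior is exact when that variable is placed first. Conversely, choose a basis with $\Sigma=\mathbf I$ and $A$ diagonal. The means contribute a block to $j$ that is free of $s$. Up to scaling, $A=\operatorname{diag}(\nu_i)$, and the other block is the form $\operatorname{tr}\{(\mathbf I+2sA)e^2\}$ on symmetric $e$ with $\operatorname{tr}(Ae)=0$. Thus

$$D(s)=R(2s)\prod_i(1+2s\nu_i)\prod_{i<k}\{1+s(\nu_i+\nu_k)\}.$$

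As the original $\Sigma$ varies, the nonzero $\nu_i$ take arbitrary magnitudes. If the rank is at least two, take $\nu_1\nu_2(\nu_1^2-\nu_2^2)\ne0$ and let the other $\nu_i$ tend to zero. The limiting curvatures are among $2\gamma,\nu_1+\nu_2,\nu_1,\nu_2,0$, none of which equals $\gamma$. So $R$ has a zero near $-1/\gamma$ at which $D\ne0$, contrary to Theorem 2(b).

For Corollary 4, sufficiency is the classical result for the prior $1/\sigma$ [17]. For necessity, move a given point to $(\mu,\sigma)=(0,1)$ by an affine change of the data. There $\nu_1\nu_2=-\psi_\mu^2$ and $\nu_1+\nu_2=\psi_\sigma$.

If both derivatives are nonzero, Theorem 2(b) forces the single principal curvature to be $\gamma$. The same is true of the tangent line in the $(\mu,\sigma)$ half-plane, since it is a level curve of an exactly matched parameter with the same $N$. So the level curve has second-order contact with its tangent wherever that tangent is not parallel to an axis. Such a curve is straight. ∎

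### 5.5. *Proof of Theorem 3: sufficiency.*

Let $S=(s_{ik})$ be the centered sum of squares matrix, $\hat\beta=s_{12}/s_{11}$ and $s_{2\cdot1}=s_{22}-s_{12}^2/s_{11}$. Put

$$Z=\sqrt{s_{11}}(\hat\beta-\beta)/\sigma_{2\cdot1},\qquad C_1=\sqrt{s_{11}}/\sigma_1,\qquad C_2=\sqrt{s_{2\cdot1}}/\sigma_{2\cdot1}.$$

By Lemmas 1 and 2 of [2], these are independent $N(0,1)$, $\chi_{n-1}$ and $\chi_{n-2}$ variables, both under sampling and under the posterior from $\pi_H$. Under the posterior from $\pi_D$, the only change is that $C_1\sim\chi_{n-3}$. This settles (a), as well as horizontal lines in (b) and (c).

For the other lines, we follow the argument used for $\rho$ in [2]. With $H=(\hat\beta-c_0)\sqrt{s_{11}/s_{2\cdot1}}$,

$$\beta\le c_0+c_1\sigma_{2\cdot1}/\sigma_1\iff(Z+c_1C_1)/C_2\ge H,$$

$$\beta\le c_0+c_1\sigma_{2\cdot1}\iff(Z+c_1\sqrt{s_{11}})/C_2\ge H.$$

Equality holds when the parameter is on the line. So the posterior probability of the half-plane is the sampling survival function of $H$ evaluated at $H$, conditionally on $s_{11}$ in the second case. It is therefore uniform. ∎

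### 5.6. *Proof of Theorem 3: necessity.*

We examine the poles of (10) at the zeros of $D$. We will repeatedly use one consequence of regularity: a level set containing an open piece of a closed connected analytic surface equals that surface.

*Step 1. Removing the means.* Replace $K$ by $2K$ and $n$ by $n/2$. Write the data as $(\bar y,x)$, where $x$ now denotes the maximum likelihood estimate of $\Sigma$. Then

$$K=K_0+(\bar y-\mu)'\Sigma^{-1}(\bar y-\mu),\qquad K_0=\operatorname{tr}(\Sigma^{-1}x)-\log|\Sigma^{-1}x|-2.$$

The function $K_0$ has the form considered above, with $\theta=-\Sigma^{-1}$, $m=\Sigma$, the trace pairing, and $V_\Sigma(e,e)=\operatorname{tr}(e\Sigma e\Sigma)$. Let $L_0$ be its operator $L$.

Include $\mu$ among the coordinates $\lambda$. Normal lines have $\bar y=\mu$, and $j$ is block diagonal with mean block $2\Sigma^{-1}$. Moreover, $L=L_0+\frac14\operatorname{tr}(x\,\partial^2_{\bar y})-\frac12x\cdot\partial_x$. By (9), the ratio $\partial_{\bar y}^2w/w$ is constant along normal lines.

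Hence, for fixed $\mu$, equations (9) and (10) are those computed from $K_0$, with these changes:

- $\tau^a$ gains $\frac12j^{ab}\partial_b\log|\Sigma|$;
- $\mathcal M$ gains $\frac12x\cdot\partial_x\log w$;
- $A$ is multiplied by powers of $|x|$ and $|\Sigma|$;
- a polynomial in $s$ is added to (10).

These changes are included in the estimates below and affect none of the displayed singular terms. We fix $\mu$ and work in the three-dimensional space of $\Sigma$. Now $\nu_1,\nu_2$ are the eigenvalues of $\Sigma^{-1}N$, and $R$ is given by (4).

*Step 2. The pole of $\mathcal M$.* Let $s_*(\lambda)$ be a simple zero of $D$, and let the tangent field $e$ span the kernel of $j(s_*)$. Put $F=\Sigma+s_*N$ and $z=s-s_*$. By (8), $dF(e)=\kappa N$ for a scalar $\kappa$.

At $z=0$, the differential of $(\lambda,z)\mapsto x$ has image $e^\perp$ and kernel spanned by $\hat e=e-\kappa\partial_z$. Its determinant has a simple zero. So differentiation in $x$ along a constant matrix $Y$ equals $c\,(e\cdot Y)z^{-1}\hat e$ plus a vector field with no pole, where $c\ne0$. Applying this twice gives

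$$\mathcal M=\tfrac12c^2\kappa\,V_F(e,e)\,(\hat e\log w)\,z^{-3}+O(z^{-2}) \tag{13}$$

if $w$ is finite and nonzero at $s_*$. If $w$ has a simple pole there, it gives

$$\mathcal M=\tfrac32c^2\kappa^2\,V_F(e,e)\,z^{-4}+O(z^{-3}). \tag{14}$$

*Step 3. The zero of $R$.* Suppose that $\nu_1\nu_2(\nu_1^2-\nu_2^2)\ne0$. By Theorem 2(b), the principal curvatures are $\gamma$ and some $\delta$. Take $s_*=-1/\gamma$, and put $I^*=I(s_*)$, using absolute values in the logarithms.

The number $I^*$ depends only on $\nu_1/\nu_2$. Its derivative in $\nu_1$ is $s_*^2\nu_1/(1+s_*\nu_1)\ne0$, so it is locally an invertible function of that ratio. The matrix $\xi=\Sigma^{-1}-F^{-1}$ is tangent to the level set, since $\xi\cdot N=I_s(s_*)=0$. By (8), along the level set,

$$dI^*=j(s_*)(\xi,\cdot). \tag{15}$$

Assume that $\delta\ne\gamma$. By (15), this is automatic if $dI^*\ne0$. Then $w$ is finite and nonzero at $s_*$. Replace $z$ by the local coordinate $y$ defined by $I=I^*+y^2$. Then $j^{ab}=O(y^{-1})$, while $\tau^a$, $\mathcal Bg$ and the last term of (10) are $O(y^{-2})$.

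If $I^*$ is constant on the level set, $\nabla_a$ differentiates at fixed $y$. All terms of (10) except $\mathcal M$ are then $O(y^{-2})$, and (13) gives

$$\kappa\,V_F(e,e)\,\hat ew=0. \tag{16}$$

Suppose instead that $dI^*\ne0$. Since $dI^*(e)=0$, we may use coordinates along the principal directions with $\partial_1\parallel e$ and $\lambda_2=I^*$. Then $j$ is diagonal for all $s$. In the coordinates $(\lambda,y)$,

$$\nabla_1=\partial_1,\qquad\nabla_2=\partial_2-(2y)^{-1}\partial_y.$$

Differentiate $j_{12}=0$ along $\hat e$, which fixes $x$ to first order. This gives $T_{112}=0$ at $y=0$, so $\tau^2$ has no pole. Therefore (10) reads

$$\mathcal M-\tfrac18(\partial_yj^{22})\,y^{-3}=O(y^{-2}).$$

As $j^{22}$ is proportional to $(1+\delta s)^{-1}$, we conclude that, when $dI^*\ne0$, *equation* (16) *holds if and only if $\delta=0$.*

We now separate two cases. The function $\omega=(\nu_1+\nu_2)^2/(\nu_1^2+\nu_2^2)$ is analytic. Either it is constant on every level set, or $d\omega\wedge d\psi\ne0$ on a dense open set. In the latter case, removing the points with $\omega\in\{0,1,2\}$ leaves a dense open set $O$ on which Step 3 applies with $dI^*\ne0$. Steps 4 and 5 treat this case, and Steps 6–8 treat constant $\omega$.

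*Step 4. On $O$, $\delta=0$.* Otherwise, all three factors in (16) are nonzero on an open set.

Regard $w$ and $x$ as functions of the four variables $(\Sigma,s)$. For small $s>0$, $w$ is a function of $x$. So $dw\wedge dx_{11}\wedge dx_{12}\wedge dx_{22}=0$ for all $s$. At $s_*$ we have $dx(\hat e)=0$ and $\hat ew\ne0$. Hence $dx$ has rank two there, and its image is $e^\perp$.

On the level set, $dF$ is injective. Indeed, $dF(e)=\kappa N\ne0$, while the other principal direction $e'$ satisfies $dF(e')\cdot e'\ne0=N\cdot e'$. Thus $F$ has constant rank two. Locally it maps onto a surface, and its fibers are curves transverse to the level sets. Scale $e$ so that $e=\mathbf n(F)$, where $\mathbf n$ is a conormal field of that surface.

Put $Y=F-\Sigma$, and write $dF(e)=\kappa'Y$. Define

$$B=F^{-1}Y,\quad E=eF,\quad \ell=\operatorname{tr}B,\quad q=\det B\ne0,\quad Q=d\mathbf n(Y)\cdot Y.$$

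The identities $e\cdot Y=0$ and $\xi\cdot Y=0$ become

$$\operatorname{tr}(EB)=0,\qquad \ell^2-2q=\ell q. \tag{17}$$

In particular, $\ell\ne0$. Differentiate the same two identities along $e$. Using $d\Sigma(e)=\Sigma e\Sigma$, $e\Sigma=E(\mathbf I-B)$, $\xi\Sigma=B$ and the Cayley–Hamilton theorem, we get

$$\kappa'Q=\operatorname{tr}(e\Sigma e\Sigma)=\operatorname{tr}E^2+2(\ell-q)\det E,$$

$$\kappa'\operatorname{tr}B^2=\operatorname{tr}(\xi\Sigma e\Sigma)=q\operatorname{tr}E.$$

By (17), the second equation says that $\kappa'\ell=\operatorname{tr}E$. Multiplying the first by $\ell$ then gives

$$Q\operatorname{tr}E=\ell\operatorname{tr}E^2+4q\det E.$$

Now move along a fiber of $F$. There $E$ is fixed and $\operatorname{tr}E^2=V_F(e,e)\ne0$. The matrix $Y$ moves in the fixed plane $e^\perp$, on which $\ell$ is a linear form and $q,Q$ are quadratic forms. So $\ell=Q_1$ along the fiber, for some quadratic form $Q_1$. With (17), this gives

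$$(\ell^2-2q)(2Q_1+\ell^2)=\ell^4.$$

The direction of $Y$ varies along the fiber, because $\ell=Q_1\ne0$ determines $Y$ from its direction. The last equation is therefore an identity between binary quartic forms. Unique factorization makes $Q_1$ a multiple of $\ell^2$. Then $\ell$ is constant along the fiber, and hence so are $q$ and $I^*=K_0(F,\theta)$. But at fixed $F$ we have $dI^*=-s_*d\psi\ne0$, a contradiction.

*Step 5. The level sets are as in* (c). In $O$, the curvatures are $0$ and $\gamma\ne0$. So each level set is locally a developable surface $\theta_0(v)+rG(v)$. We may rescale $N$ so that it depends only on $v$, since the curvatures and $\gamma$ scale alike.

Then $N$ annihilates $\theta_0'$, $G$ and $G'$, and $N'\cdot G=0$. Along one ruling, put

$$\alpha(r)=N'\cdot(\theta_0'+rG'),\qquad P(r)=\det(\theta_0+rG).$$

Modulo $G$, we have $\theta_0'+rG'=\{\alpha(r)/\alpha(0)\}\theta_0'$. So the second fundamental form takes the value $\alpha(0)^2/\alpha(r)$ on the fixed tangent vector $\theta_0'$.

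The $V$-Gram determinant of $(\theta_0',G)$ is proportional to $|V|\,V^{-1}(N,N)$, and so to $P^{-3}(\nu_1^2+\nu_2^2)$. Also, $V(G,G)=-(\log P)''$. The nonzero curvature is therefore proportional, as a function of $r$, to

$$\frac{P\,(P'^2-PP'')}{\alpha\,(\nu_1^2+\nu_2^2)}.$$

On the other hand, $\nu_1+\nu_2=-\theta\cdot N$ is constant and $\nu_1\nu_2=P\det N$. So $\gamma$ is proportional to $P/(\nu_1^2+\nu_2^2)$. Hence $\alpha$ is proportional to $P'^2-PP''$.

The coefficient of $r^2$ in $P'^2-PP''$ is $2(\det G)^2$, whereas $\alpha$ is affine. Thus $\det G=0$, so $P$ is affine and $\alpha$ is constant. It follows that $N'\cdot G'=0$. The independent conormals $N,N'$ now annihilate both $G$ and $G'$, so $G'\parallel G$.

The surface is thus a cylinder with a generator of rank one. Rotate so that this generator is $\operatorname{diag}(1,0)$. Moving $\theta$ in that direction changes $\sigma_1$ and fixes $(\beta,\sigma_{2\cdot1})$. So the surface is given by a curve in the $(\beta,\sigma_{2\cdot1})$ half-plane.

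The cylinder over a tangent line to this curve has the same $N$ at the point of contact. By Section 5.5 and Theorem 2(b), it also has curvatures $0$ and $\gamma$. The curve therefore has second-order contact with each of its tangents, and is straight.

This proves (c) for level sets meeting $O$. The surfaces in (c) through a given point are indexed by two angles, one for the rotation and one for the line. Taking convergent subsequences of these angles extends (c) to all level sets.

*Step 6. Level sets with constant $\omega$.* Write $\Sigma=e^\zeta\Sigma_0$ with $|\Sigma_0|=1$. The metric $\frac12\operatorname{tr}(\Sigma^{-1}d\Sigma)^2$ is that of the product of a line and the hyperbolic plane. Constancy of $\omega$ says that the normal makes a constant angle with the line. Such surfaces were described by Dillen and Munteanu [6]; we derive what is needed.

If $\nu_1=\nu_2$, the level set is $|\Sigma|=$ const. If $\nu_1+\nu_2=0$, it is a cylinder over a curve in the hyperbolic plane. Otherwise it is locally a graph $\zeta(\Sigma_0)$ whose gradient has constant nonzero length. Then $\zeta$ is an affine function of the signed distance $u$ from an arc.

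In the last two cases, let $C(\phi)$ be the arc, parametrized by length, with unit normal $C^\perp$ and curvature $k$, so that $(C^\perp)'=kC'$. Put $E_{1,2}=(C\pm C^\perp)/2$ and $v_{1,2}=e^{\zeta\pm u}$. Then

$$\Sigma=v_1E_1(\phi)+v_2E_2(\phi),$$

and a defining function is $t=\nu_1\log v_1+\nu_2\log v_2$, with constants $\nu_1\ne\nu_2$.

For each $\phi$, there is a basis in which $E_1,E_2$ are the diagonal matrix units and $C'$ is off-diagonal. The normal line is $x=x_1E_1+x_2E_2$, where $x_i=v_i(1+s\nu_i)$. Use coordinates $(\lambda,\phi)$ on the level set, with $\partial_\lambda=\nu_2\partial_{\log v_1}-\nu_1\partial_{\log v_2}$. By (8), these are principal directions, $j_{\lambda\lambda}=(\nu_1^2+\nu_2^2)(1+\gamma s)$, and the curvature in the direction $\phi$ is

$$\delta=\frac{(1+k)\nu_1v_1+(1-k)\nu_2v_2}{(1+k)v_1+(1-k)v_2}. \tag{18}$$

We claim that $|k|\le1$. If $\nu_1+\nu_2=0$, then $v_1=v_2$ on the level set and $\delta=k\nu_1$, so Theorem 2(a) gives the claim. Otherwise, analyticity keeps the parametrized surface in the level set for all real $u$. If $|k|>1$, (18) then becomes infinite at a finite $u$, which is impossible on a smooth surface.

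Two special cases arise.

- If $k\equiv\pm1$, then $E_2$ or $E_1$ is constant. After a rotation, $v_1,v_2$ are constant multiples of $\sigma_1^2,\sigma_{2\cdot1}^2$ in some order. The level set is $\sigma_1^{a_1}\sigma_{2\cdot1}^{a_2}=$ const. We call such sets, including $|\Sigma|=$ const, *horospherical*.
- If $k\equiv0$ and $\nu_1+\nu_2=0$, we call the level set *geodesic*. After a rotation, it is $\beta=$ const.

In all other cases, there is an open piece on which $|k|<1$ and $\delta\notin\{0,\gamma\}$. Take $s_*=-1/\delta$. As $\delta$ is strictly between $\nu_1$ and $\nu_2$, we have $x_1x_2\ne0$ there, and $w$ has a simple pole. The matrix $e$ is off-diagonal, so $V_F(e,e)$ is a nonzero multiple of $x_1x_2$.

Since $I$ depends only on $s$, every term of (10) except $\mathcal M$ is $O(z^{-3})$. By (14), $\kappa=0$. But $dF(\partial_\phi)=(\partial_\phi s_*)N$, so (18) shows that $k$ is constant.

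The arc is therefore equidistant from a geodesic, and we may measure $u$ from that geodesic. After a linear change of variables,

$$\sigma_1^2=\tfrac12(v_1+v_2)e^{\phi},\qquad\sigma_2^2=\tfrac12(v_1+v_2)e^{-\phi},\qquad\sigma_{12}=\tfrac12(v_1-v_2). \tag{19}$$

*Step 7. The remaining poles in case* (19). Now $\delta=(\nu_1v_1+\nu_2v_2)/(v_1+v_2)$ and $j_{\phi\phi}=\frac12(x_1+x_2)(v_1^{-1}+v_2^{-1})$. By (9),

$$w(x)=\frac{f(\lambda,\phi)}{x_1x_2(x_1+x_2)},$$

where $f$ is a constant multiple of $g$ on the level set.

To compute $\mathcal M$, use coordinates $(\zeta,u,\phi)$ for $x$, so that $x_{1,2}=e^{\zeta\pm u}$. The operator $L_0$ is invariant under linear changes of variables, and has the same principal part as $\Delta/4$, where

$$\Delta=\partial_\zeta^2+\partial_u^2+\tanh u\,\partial_u+\operatorname{sech}^2u\,\partial_\phi^2.$$

They therefore differ by a constant multiple of $\partial_\zeta$. The density of the prior relative to the invariant measure is proportional to $f\operatorname{sech}u$. So the terms of $\mathcal M$ that can be singular at $x_1+x_2=0$ are

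$$\tfrac14\operatorname{sech}^2u\,(f_{\phi\phi}/f-1)-\tfrac14\tanh u\,\frac{f_u}f,\qquad f_u=\frac{\nu_1+\nu_2+2s\nu_1\nu_2}{j_{\lambda\lambda}}f_\lambda.$$

The first two terms of (10) have no pole there, because $j^{\phi\phi}$ is free of $\phi$, $\tau^\phi=0$ and $\tau^\lambda$ has no pole. The function $A$ is $(x_1+x_2)^{1/2}$ times a finite nonzero factor. Finally, $\partial_t$ fixes $x_1,x_2,\phi$, and has no pole since $j_{\lambda\lambda}\neq0$. Thus (10) says that

$$\frac{x_1x_2}{(x_1+x_2)^2}\Big(\frac{f_{\phi\phi}}f-1\Big)+\frac1{x_1+x_2}\Big\{\frac{\nu_1v_1+\nu_2v_2}{2I_s}-\frac{x_1-x_2}4\frac{f_u}f-\frac{v_1v_2}{v_1+v_2}\frac{f_{\phi\phi}}f\Big\}$$

has no pole at $s=-1/\delta$. The double pole gives $f_{\phi\phi}=f$.

At this value of $s$,

$$x_2=-x_1=\frac{(\nu_1-\nu_2)v_1v_2}{\nu_1v_1+\nu_2v_2},\qquad j_{\lambda\lambda}=\frac{(\nu_1-\nu_2)(\nu_1^2v_1-\nu_2^2v_2)}{\nu_1v_1+\nu_2v_2},$$

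and $I_s=s\,j_{\lambda\lambda}v_1v_2/(x_1x_2)$. The expression in braces becomes

$$\frac{v_1v_2(\nu_1v_1-\nu_2v_2)}{2(v_1+v_2)(\nu_1^2v_1-\nu_2^2v_2)}\Big\{\frac{\nu_1-\nu_2}\delta\frac{f_\lambda}f-(\nu_1+\nu_2)\Big\}.$$

The first factor is nonzero on a dense subset of the piece considered. Hence

$$f_{\phi\phi}=f,\qquad\frac{f_\lambda}f=\frac{\nu_1+\nu_2}{\nu_1-\nu_2}\,\delta. \tag{20}$$

There are three possibilities.

(i) *$\gamma\ne0$.* Apply (16) at $s_*=-1/\gamma$. There $e$ and $F$ are diagonal and $F$ is nonsingular, so $V_F(e,e)>0$. Also, $dF(e)=\nu_2x_1E_1-\nu_1x_2E_2\ne0$. Hence $\hat ew=0$, which means that $f_\lambda=0$. This contradicts (20).

(ii) *$\nu_1\nu_2=0$*, say $\nu_2=0$. The level set is $v_1\equiv\sigma_1\sigma_2+\sigma_{12}=c$. By (20), $f$ is $c^{-1}+v_2^{-1}$ times a linear combination of $e^{\pm\phi}$. On an open set swept out by short normal segments, therefore,

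$$w(\Sigma)=|\Sigma|^{-2}\big(|\Sigma|/c+\sigma_{12}+\sigma_1\sigma_2\big)\big(c_1\sigma_1^{-2}+c_2\sigma_2^{-2}\big).$$

This function has degree two over the field of rational functions of $\Sigma$. If $\bar w$ is its algebraic conjugate, then

$$(w+\bar w)/(w-\bar w)=\rho+(1-\rho)v_1/c.$$

The parts homogeneous of degrees zero and one determine $v_1/c$. So the restriction of $w$ to any open subset of this set determines the level set. Different level sets of this kind thus give disjoint open sets, and there are at most countably many of them.

(iii) *$\nu_1+\nu_2=0$.* In the variables (19), the level set is $\rho=$ const. By (20), on some open set,

$$|\Sigma|\,w(\Sigma)=c_1\sigma_1^{-2}+c_2\sigma_2^{-2}. \tag{21}$$

*Step 8. Combining the level sets.* All but countably many level sets are geodesic, horospherical or of kind (iii). So one of these kinds occurs uncountably often. An analytic function vanishing on uncountably many level sets vanishes identically, as is seen by restricting it to transverse segments.

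Suppose that uncountably many are geodesic. Then $\psi$ is scale invariant, and the hyperbolic curvature of its level curves vanishes identically. This gives (c).

Suppose that uncountably many are horospherical. Each has the form $\mathbf d'\Sigma_0\mathbf d=c$ or $\zeta=a\log(\mathbf d'\Sigma_0\mathbf d)+c$, for a unit vector $\mathbf d$. Sets of the first form are horocycles. Disjoint horocycles with different directions $\pm\mathbf d$ bound disjoint open discs, so only countably many directions occur among them.

Two sets of the second form, with nonzero coefficients $a$ of the same sign, intersect unless they share $a$ and $\pm\mathbf d$. Otherwise the difference of their right sides takes all real values.

It follows that uncountably many level sets belong to a single function $\psi_0=\sigma_1^{a_1}\sigma_{2\cdot1}^{a_2}$, in fixed axes. Then $d\psi\wedge d\psi_0\equiv0$, which gives (a).

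Finally, suppose that uncountably many are of kind (iii). Uncountably many of the corresponding open sets contain a common ball, so they share the rational function (21). This function has a pole on some plane $\mathbf d'\Sigma\mathbf d=0$. For each of these level sets, $\mathbf d'Y$ is then proportional to one of the two variables in (19).

Rotate $\mathbf d$ to the first axis. Each such level set fixes the correlation between the first variable and some combination of the two. It therefore has the form $\beta=c_0+c_1\sigma_{2\cdot1}/\sigma_1$. By analyticity, $\psi$ is scale invariant, and the Euclidean curvature of its level curves in the $(\beta,\sigma_{2\cdot1}/\sigma_1)$ half-plane vanishes identically. This gives (b). ∎
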